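\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\nl}{\overline{\lambda}{}^N}

\title{A short proof of the sharp Steklov and weighted Neumann bounds on Euclidean domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimensions $d\geq 7$, Vinokurov found the sharp upper bounds for the first two nonzero Steklov eigenvalues of a Euclidean domain, normalized by volume and boundary measure. He also found the maximizers of the corresponding weighted Neumann eigenvalues. We give a short, self-contained proof of these results, including the equality cases and the bounds for $3\leq d\leq 6$. It needs no existence theory for eigenfunctions, no analysis of essential spectrum, and no homogenization theorem. Its only topological input is that an even self-map of a sphere is not homotopic to the identity. The proof applies to all bounded open sets.
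\end{abstract}

\section{Introduction and main results}

Throughout, a \emph{domain} is a nonempty bounded open set $\Omega\subset\R^d$, possibly disconnected. If its boundary is Lipschitz, the Steklov problem
\[
  \Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial\Omega
\]
has eigenvalues $0=\sigma_0(\Omega)\leq\sigma_1(\Omega)\leq\cdots\nearrow\infty$. Balls maximize $\sigma_1$ at fixed volume, by Brock~\cite{Bro}, and at fixed perimeter among simply connected planar domains, by Weinstock~\cite{Wst}. We are concerned with the scale-invariant quantity
\begin{equation}\label{eq:functional}
  \sigma_k(\Omega)\,|\partial\Omega|\,|\Omega|^{\frac{2-d}{d}}.
\end{equation}
Colbois--El~Soufi--Girouard~\cite{CEG} bounded it in terms of $k$ and $d$. For $d=2$, Girouard--Karpukhin--Lagac\'e~\cite{GKL} identified its supremum as $8\pi k$. For $d\geq7$ and $k\in\{1,2\}$, the supremum was computed by Vinokurov~\cite{Vin}. Our purpose is to simplify the proof of this last result.

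The proof goes through eigenvalues of measures. Let $\mathcal{M}(\cl)$ be the set of nonzero, finite, nonatomic Borel measures on $\cl$. For $\mu\in\mathcal{M}(\cl)$, put
\begin{equation}\label{eq:minmax}
  \lambda_k^N(\Omega,\mu):=\inf_{V}\sup_{f\in V\setminus\{0\}}
  \frac{\int_\Omega|\nabla f|^2}{\int_{\cl}f^2\dd\mu},
  \qquad
  \nl_k(\Omega,\mu):=\mu(\cl)\,\lambda_k^N(\Omega,\mu).
\end{equation}
Here $V$ ranges over the $(k+1)$-dimensional subspaces of $H^1(\Omega)\cap C^0(\cl)$, and a quotient with zero denominator is read as $+\infty$. The eigenvalues are finite because $\mu$ has infinite support. Let $\Lambda_k^N(\Omega):=\sup_\mu\nl_k(\Omega,\mu)$. Whenever $|\partial\Omega|:=\mathcal{H}^{d-1}(\partial\Omega)$ is finite, we define
\[
  \sigma_k(\Omega):=\lambda_k^N(\Omega,\mathcal{H}^{d-1}|_{\partial\Omega}),
\]
which gives the usual Steklov eigenvalues in the Lipschitz case.

From now on $d\geq3$. Write $\B^d(c)$ for the open unit ball with center $c$, and set $\B^d=\B^d(0)$ and $\omega_d=|\B^d|$. The map $u_0(x)=x/|x|$ has energy
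\[
  E_d:=\int_{\B^d}|\nabla u_0|^2=\int_{\B^d}\frac{d-1}{|x|^2}=\frac{d(d-1)}{d-2}\,\omega_d .
\]

\begin{theorem}\label{thm:one}
Let $\Omega$ be a domain of volume $\omega_d$, and let $\mu\in\mathcal{M}(\cl)$. Then
\[
  \nl_1(\Omega,\mu)\leq E_d .
\]
Equality forces $\Omega$ to agree a.e.\ with a ball $\B^d(c)$, and $\mu$ to be a multiple of $|x-c|^{-2}\dd x|_{\B^d(c)}$. For $d\geq7$, the pair $(\B^d,|x|^{-2}\dd x)$ gives equality.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $\Omega$ be a domain of volume $2\omega_d$, and let $\mu\in\mathcal{M}(\cl)$. Then
\[
  \nl_2(\Omega,\mu)\leq 2E_d .
\]
Equality forces $\Omega$ to agree a.e.\ with a disjoint union $\B^d(c_1)\sqcup\B^d(c_2)$, and $\mu$ to be a multiple of $\sum_i|x-c_i|^{-2}\dd x|_{\B^d(c_i)}$. For $d\geq7$, two unit balls with disjoint closures, carrying this measure, give equality.
\end{theorem}

\begin{theorem}\label{thm:steklov}
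Let $k\in\{1,2\}$. Every domain with $|\partial\Omega|<\infty$ satisfies
\begin{equation}\label{eq:steklov}
  \sigma_k(\Omega)\,|\partial\Omega|\,|\Omega|^{\frac{2-d}{d}}
  <\frac{d(d-1)}{d-2}\,(k\omega_d)^{2/d}.
\end{equation}
For $d\geq7$, the right-hand side is the supremum both of \eqref{eq:functional} and of $\Lambda_k^N(\Omega)|\Omega|^{\frac{2-d}{d}}$. The suprema may be taken over any class of domains that contains the smooth ones.
\end{theorem}

These statements are \cite[Theorems~1.5--1.7 and 1.9--1.11]{Vin}, except that $\Omega$ is there assumed \emph{admissible}. This means that $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$, that the functions continuous on $\cl$ are dense in $H^1(\Omega)$, and that the closures of the components partition $\cl$. We need none of these conditions. The paper \cite{Vin} also contains an independent result on simply connected planar domains, which we do not discuss.

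\subsection{Strategy of the proof}

We use the same trial maps as \cite{Vin}: translates of $u_0$ for $k=1$, and their compositions with a fold for $k=2$. The centering and the volume comparison go back to Weinberger~\cite{Wbg}. Folding is due to Nadirashvili~\cite{Nad}, and was developed for Neumann eigenvalues by Girouard--Nadirashvili--Polterovich~\cite{GNP}, Bucur--Henrot~\cite{BH}, and Freitas--Laugesen~\cite{FL}. Around these trial maps, the proof in \cite{Vin} has four substantial ingredients. We replace each of them by an elementary argument.

\emph{Orthogonality conditions.} In \cite[Section~2]{Vin}, the measure is shown to define a bounded form on $H^1(\Omega)$. An abstract Poincar\'e inequality and the spectral theorem then supply eigenfunctions. We use only the familiar fact that the form $\int|\nabla f|^2-\lambda_k^N\int f^2\dd\mu$ has index at most $k$. Any maximal negative subspace can take the place of the eigenfunctions, even in the equality case (Lemma~\ref{lem:index}). This is why admissibility can be dropped.

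\emph{Topology.} For $k=2$, the proof in \cite{Vin} applies a degree lemma on $\Sph^{2d-1}$, which Karpukhin--Stern~\cite[Lemma~4.2]{KS} derived from the Lefschetz--Hopf theorem. We instead follow the two-step scheme of \cite{FL}, choosing the center by convex minimization as in Laugesen~\cite{Lau}. The second step is a lemma of Petrides~\cite[Claim~3]{Pet}. Its proofs in \cite{Pet,FL} use surgery, and a related result is obtained in \cite{BMN} by counting zeros modulo~$4$. We prove the lemma in a few lines: one reflection turns the given map into an even tangent vector field on $\Sph^d$ (Lemma~\ref{lem:zero}).

\emph{The ball.} In \cite[Lemma~3.1]{Vin}, the eigenvalue of the weight $|x|^{-2}$ is found by locating the essential spectrum of a singular Sturm--Liouville operator. Only a lower bound is needed, and Hardy's inequality gives it (Lemma~\ref{lem:hardy}). The comparison of constants behind the threshold $d\geq7$ is the one known from the stability of the equator map \cite{JK,SU}.

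\emph{Sharpness for Steklov eigenvalues.} Here \cite{Vin} invokes the homogenization theorem of \cite{GKL} and an approximation result for weights. We also perforate the ball, following the idea of \cite{GHL,GL,GKL}, but estimate the Rayleigh quotient directly (Proposition~\ref{prop:holes}). Each hole is collapsed to a point by the radial change of variables familiar from cloaking \cite{GLU}. For $d\geq3$ this multiplies the Dirichlet energy by at most $1+o(1)$, so no compactness or spectral convergence argument is required.

\section{Preliminaries}

Fix a domain $\Omega$, a measure $\mu\in\mathcal{M}(\cl)$, and $k\geq1$. Suppose that $\lambda:=\lambda_k^N(\Omega,\mu)>0$, and set
\[
  Q(f,g):=\int_\Omega\langle\nabla f,\nabla g\rangle-\lambda\int_{\cl}fg\dd\mu .
\]
A \emph{trial map} is a map $u=G/|G|$, where $G\colon\R^d\to\R^d$ is Lipschitz, has finitely many zeros, and satisfies $\int_\Omega|G|^{-2}<\infty$. We write $Q(u,g)\in\R^d$ for the vector with entries $Q(u^i,g)$.

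\begin{lemma}\label{lem:index}
There are $\psi_1,\dots,\psi_{k-1}\in H^1(\Omega)\cap C^0(\cl)$ with the following property. If a trial map $u$ satisfies
\begin{equation}\label{eq:orth}
  \int_{\cl}u\dd\mu=0\qquad\text{and}\qquad Q(u,\psi_j)=0\quad(1\leq j\leq k-1),
\end{equation}
then $\nl_k(\Omega,\mu)\leq\int_\Omega|\nabla u|^2$, and equality implies $\lambda\mu=|\nabla u|^2\dd x|_\Omega$.
\end{lemma}

\begin{proof}
Since $Q(1,1)<0$, there is a constant function $\psi_0$ with $Q(\psi_0,\psi_0)=-1$. By \eqref{eq:minmax}, $Q$ is not negative definite on any $(k+1)$-dimensional subspace of $H^1(\Omega)\cap C^0(\cl)$. We can therefore extend $\psi_0$ to a maximal family $\psi_0,\dots,\psi_{m-1}$ in this space with $Q(\psi_i,\psi_j)=-\delta_{ij}$, and $m\leq k$. Put $\psi_j=0$ for $m\leq j<k$.

For $f\in H^1(\Omega)\cap C^0(\cl)$, the function $\tilde f=f+\sum_jQ(f,\psi_j)\psi_j$ is $Q$-orthogonal to every $\psi_j$. By maximality,
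\begin{equation}\label{eq:positive}
  0\leq Q(\tilde f,\tilde f)=Q(f,f)+\sum_{j=0}^{k-1}Q(f,\psi_j)^2 .
\end{equation}

The Lipschitz maps $u_\delta=G/\max\{|G|,\delta\}$ equal $u$ where $|G|>\delta$, and they satisfy $|u_\delta|\leq1$ and $|\nabla u_\delta|\leq|\nabla G|/|G|$. As $\mu$ has no atoms, dominated convergence gives $u_\delta\to u$ in both $H^1(\Omega)$ and $L^2(\mu)$. Hence \eqref{eq:positive} also holds for $f=(1+s\eta)u^i$, where $s\in\R$ and $\eta\in C^\infty(\R^d)$. Sum over $i$, using $|u|=1$ and \eqref{eq:orth}. In terms of the signed measure $\tau:=|\nabla u|^2\dd x|_\Omega-\lambda\mu$, the result is
\[
  0\leq\int_{\cl}(1+s\eta)^2\dd\tau
  +s^2\Big(\int_\Omega|\nabla\eta|^2+\sum_{j=0}^{k-1}|Q(\eta u,\psi_j)|^2\Big).
\]
At $s=0$ this reads $\tau(\cl)\geq0$, which is the asserted inequality. If $\tau(\cl)=0$, the term linear in $s$ must vanish. Then $\int\eta\dd\tau=0$ for every $\eta$, so $\tau=0$.
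\end{proof}

Energies will be estimated by the usual mass transplantation, compare \cite{Wbg} and \cite[Lemma~4.1]{FL}.

\begin{lemma}\label{lem:bathtub}
Let $n\colon\R^d\to[0,k]$ be measurable with $\int n=k\omega_d$, and let $c\in\R^d$. Then
\[
  \int_{\R^d}\frac{d-1}{|y-c|^2}\,n(y)\dd y\leq kE_d,
\]
with equality only if $n=k\mathbf{1}_{\B^d(c)}$ a.e.
\end{lemma}

\begin{proof}
Integrate the inequality $(n-k\mathbf{1}_{\B^d(c)})(|y-c|^{-2}-1)\leq0$. The first factor has integral zero, and the second is nonzero a.e.
\end{proof}

\begin{remark}\label{rem:copies}
Lower bounds will come from the following observation. Suppose that $\int_\Omega|\nabla f|^2\geq\alpha\int f^2\dd\mu$ for all $f$ in the kernel of one linear functional on $H^1(\Omega)\cap C^0(\cl)$. Then a union of $k$ translates of $(\Omega,\mu)$ with disjoint closures has $\lambda_k^N\geq\alpha$. Indeed, every $(k+1)$-dimensional space contains a nonzero function annihilated by the $k$ translated functionals.
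\end{remark}

\section{Proofs of the main results}

\subsection{One ball and the first eigenvalue}

\begin{lemma}\label{lem:hardy}
Let $d\geq7$. If $g\in H^1(\B^d)$ has mean zero on $\Sph^{d-1}=\partial\B^d$, then
\[
  (d-1)\int_{\B^d}\frac{g^2}{|x|^2}\leq\int_{\B^d}|\nabla g|^2 .
\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma, we may take $g$ smooth up to the boundary. Write $g=g_0+g_1$, where $g_0(x)$ is the mean of $g$ over the sphere of radius $|x|$. This splitting is orthogonal for both integrals in the statement. The function $g_0$ vanishes on $\partial\B^d$, and $g_1$ has mean zero on each sphere about the origin. Hardy's inequality on $H_0^1(\B^d)$ and the Poincar\'e inequality on spheres give, respectively,
\[
  \int_{\B^d}|\nabla g_0|^2\geq\frac{(d-2)^2}{4}\int_{\B^d}\frac{g_0^2}{|x|^2},
  \qquad
  \int_{\B^d}|\nabla g_1|^2\geq(d-1)\int_{\B^d}\frac{g_1^2}{|x|^2}.
\]
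Add these, noting that $(d-2)^2\geq4(d-1)$ for $d\geq7$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:one}}

Assume $\lambda_1^N(\Omega,\mu)>0$, as otherwise the inequality holds strictly. Let $c$ minimize the coercive function $c\mapsto\int|x-c|\dd\mu(x)$. Since $\mu$ has no atoms, this function is differentiable, with gradient $-\int u_0(x-c)\dd\mu(x)$. So the trial map $u=u_0(\cdot-c)$ satisfies \eqref{eq:orth} for $k=1$. Lemma~\ref{lem:index} and Lemma~\ref{lem:bathtub}, with $n=\mathbf{1}_\Omega$, give
\[
  \nl_1(\Omega,\mu)\leq\int_\Omega\frac{d-1}{|x-c|^2}\leq E_d .
\]
Their equality statements give the claimed form of $\Omega$ and $\mu$.

For $d\geq7$, Lemma~\ref{lem:hardy} and Remark~\ref{rem:copies} show that $\lambda_1^N(\B^d,|x|^{-2}\dd x)\geq d-1$. This measure has mass $E_d/(d-1)$, so the bound is attained. \qed

\subsection{Two balls and the second eigenvalue}

Let $e=(0,\dots,0,1)\in\R^{d+1}$, and identify $\R^d$ with $e^\perp$. The closed hemisphere
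\[
  \Sph^d_+:=\{q=(p,t)\in\R^d\times\R : |q|=1,\ t\geq0\}
\]
has equator $\Sph^{d-1}\subset\R^d$. For $v\neq0$, let $R_vy=y-2\langle y,v\rangle v/|v|^2$ denote the reflection in $v^\perp$. We need Petrides's lemma in the following form.

\begin{lemma}\label{lem:zero}
Let $W\colon\Sph^d_+\to\R^d$ be continuous, with $W(-q)=R_qW(q)$ for $q\in\Sph^{d-1}$. Then $W$ has a zero.
\end{lemma}

\begin{proof}
Set $X(q):=R_{e+q}W(q)$. The reflection $R_{e+q}$ sends $e$ to $-q$, so $X(q)\perp q$. For $q$ on the equator we have $R_{e-q}R_q=R_{e+q}$ on $\R^d$, since both sides send $q$ to $-e$ and fix $q^\perp\cap\R^d$. Hence $X(-q)=X(q)$ on the equator, and $X$ extends to a continuous even tangent field on $\Sph^d$.

Suppose that $W$ has no zero. Then $Y=X/|X|$ is an even map $\Sph^d\to\Sph^d$, and
\[
  q\mapsto(\cos s)\,q+(\sin s)\,Y(q),\qquad 0\leq s\leq\pi/2,
\]
is a homotopy from the identity to $Y$. But an even map has degree $0$ modulo $2$. Indeed, it can be approximated by a smooth even map, for which the preimages of a regular value come in antipodal pairs. This contradicts the homotopy invariance of the degree modulo $2$ \cite[\S4]{Mil}.
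\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:two}}

Again we may assume $\lambda=\lambda_2^N(\Omega,\mu)>0$. Let $\psi_1$ be given by Lemma~\ref{lem:index}.

\emph{Trial maps.} For $q=(p,t)\in\Sph^d_+$, let $F_q$ be the fold of $\R^d$ onto $\{x:\langle x,p\rangle\leq t\}$:
\[
  F_q(x):=x-2\big(\langle x,p\rangle-t\big)_+\frac{p}{|p|^2}\quad(q\neq e),
  \qquad F_e(x):=x .
\]
For each $x$, the point $F_q(x)$ depends continuously on $q$, and $|F_q(x)|\leq|x|$. For $c\in\R^d$, put $u_{c,q}(x):=u_0(F_q(x)-c)$. On the equator $F_{-q}=R_qF_q$, and therefore
\begin{equation}\label{eq:symmetry}
  u_{R_qc,\,-q}=R_q\,u_{c,q}\qquad(q\in\Sph^{d-1}).
\end{equation}

Let $n_q(y)\leq2$ be the number of points of $\Omega\cap F_q^{-1}(y)$. The fold is an isometry on each side of its hyperplane. Hence $\int n_q=2\omega_d$, and Lemma~\ref{lem:bathtub} gives
\begin{equation}\label{eq:energy}
  \int_\Omega|\nabla u_{c,q}|^2
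  =\int_\Omega\frac{d-1}{|F_q-c|^2}
  =\int_{\R^d}\frac{d-1}{|y-c|^2}\,n_q(y)\dd y\leq2E_d .
\end{equation}
In particular, $u_{c,q}$ is a trial map.

If $(c',q')\to(c,q)$, then $u_{c',q'}\to u_{c,q}$ pointwise outside the finite set $F_q^{-1}(c)$. The convergence thus holds in $L^2(\mu)$ and $L^2(\Omega)$, and by \eqref{eq:energy} it holds weakly in $H^1(\Omega)$. So $\int u_{c,q}\dd\mu$ and $Q(u_{c,q},\psi_1)$ are continuous in $(c,q)$.

\emph{Choice of parameters.} For $\varepsilon>0$, consider the function
\[
  c\mapsto\int_{\cl}|F_q(x)-c|\dd\mu(x)+\frac{\varepsilon}{2}|c|^2 .
\]
It is differentiable, coercive, and strictly convex. Hence exactly one point $c=c_\varepsilon(q)$ satisfies
\begin{equation}\label{eq:center}
  \int_{\cl}u_{c,q}\dd\mu=\varepsilon c .
\end{equation}
We have $|c_\varepsilon(q)|\leq\max_{\cl}|x|$, since for larger $|c|$ one has $\langle u_{c,q},c\rangle<0$ on $\cl$. The map $c_\varepsilon$ is bounded and has closed graph, so it is continuous. Uniqueness and \eqref{eq:symmetry} give $c_\varepsilon(-q)=R_qc_\varepsilon(q)$ on the equator. Lemma~\ref{lem:zero} therefore applies to
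\[
  W(q):=Q(u_{c_\varepsilon(q),q},\psi_1)
\]
and provides a zero $q_\varepsilon$. Let $(c,q)$ be a limit point of $(c_\varepsilon(q_\varepsilon),q_\varepsilon)$ as $\varepsilon\to0$. By \eqref{eq:center} and continuity, $u_{c,q}$ satisfies \eqref{eq:orth}. Lemma~\ref{lem:index} and \eqref{eq:energy} now give $\nl_2(\Omega,\mu)\leq2E_d$.

\emph{Equality.} If equality holds, then $n_q=2\cdot\mathbf{1}_{\B^d(c)}$ a.e.\ by Lemma~\ref{lem:bathtub}. So $q\neq e$, the ball $\B^d(c)$ lies in the half-space $F_q(\R^d)$, and $\Omega$ agrees a.e.\ with the disjoint union of this ball and its mirror image. By Lemma~\ref{lem:index}, $\lambda\mu=(d-1)|F_q-c|^{-2}\dd x|_\Omega$. This is the claimed measure, because on each ball $|F_q-c|$ is the distance to the center of that ball.

For $d\geq7$, Lemma~\ref{lem:hardy} and Remark~\ref{rem:copies} show that two separated copies of $(\B^d,|x|^{-2}\dd x)$ have $\lambda_2^N\geq d-1$. Their total mass is $2E_d/(d-1)$, so the bound is attained. \qed

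\begin{remark}
For $3\leq d\leq6$, equality never holds in Theorems~\ref{thm:one} and~\ref{thm:two}. If it did, we would have $\lambda\mu=(d-1)|x-c|^{-2}\dd x$ on $\B^d(c)$. In these dimensions the optimal Hardy constant $(d-2)^2/4$ is less than $d-1$, so $Q(f,f)<0$ for some $f\in C_c^\infty(\B^d(c)\setminus\{c\})$. Shrinking $f$ towards $c$ produces $k+1$ such functions with disjoint supports, contrary to \eqref{eq:minmax}.
\end{remark}

\subsection{Perforated balls and Steklov eigenvalues}

\begin{proposition}\label{prop:holes}
Let $d\geq7$. For $0<\varepsilon<1$, one can remove finitely many disjoint closed balls contained in $\B^d$ so that the remaining domain $\Omega_\varepsilon\subset\B^d$ satisfies
\[
  \varepsilon\,|\partial\Omega_\varepsilon|\geq\frac{E_d}{d-1}-o(1),
  \qquad
  \varepsilon\int_{\partial\Omega_\varepsilon}f^2
  \leq\Big(\frac1{d-1}+o(1)\Big)\int_{\Omega_\varepsilon}|\nabla f|^2
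\]
for all $f\in H^1(\Omega_\varepsilon)$ with mean zero on $\Sph^{d-1}$. The terms $o(1)$ are independent of $f$ and tend to $0$ with $\varepsilon$.
\end{proposition}

\begin{proof}
\emph{The holes.} By Vitali's covering theorem, there are finitely many disjoint closed balls $B_j\subset\{\varepsilon<|x|<1\}$, of radii $h_j\leq\varepsilon^4$, that cover this shell up to volume $\varepsilon$. Put
\[
  w_j:=\min_{B_j}|x|^{-2},\qquad w:=\sum_jw_j\mathbf{1}_{B_j}.
\]
On each $B_j$ we have $(1+2\varepsilon^3)^{-2}|x|^{-2}\leq w\leq|x|^{-2}$. Since $|x|^{-2}$ is integrable on $\B^d$, it follows that $\int w\to E_d/(d-1)$. Define $r_j$ by
\begin{equation}\label{eq:radii}
  \varepsilon\,r_j^{d-1}=w_jh_j^d/d .
\end{equation}
As $w_j\leq\varepsilon^{-2}$ and $h_j\leq\varepsilon^4$, we have $r_j/h_j\leq\delta:=\varepsilon^{1/(d-1)}<1$.

Obtain $\Omega_\varepsilon$ from $\B^d$ by removing the closed ball of radius $r_j$ concentric with each $B_j$. Let $\Gamma$ be the union of the boundaries of these holes. By \eqref{eq:radii}, $\varepsilon|\Gamma|=\int w$, which proves the first inequality.

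\emph{Collapsing the holes.} For the second inequality, we may assume by density and homogeneity that $f\in C^\infty(\overline{\Omega_\varepsilon})$ and $\int_{\Omega_\varepsilon}|\nabla f|^2=1$. Put $a_j:=1-r_j/h_j\in[1-\delta,1]$. In polar coordinates $(s,\theta)$ about the center of $B_j$, define
\[
  g(s,\theta):=f(r_j+a_js,\theta),\qquad b(s,\theta):=f(r_j,\theta)\qquad(0<s\leq h_j).
\]
Set $g=f$ on the rest of $\B^d$. The variable $\rho=r_j+a_js$ runs over $(r_j,h_j]$ and satisfies $s\leq\rho$. Since $d\geq3$,
\begin{align*}
  \int_{B_j}|\nabla g|^2
  &=\int_{\Sph^{d-1}}\int_{r_j}^{h_j}
  \Big(a_js^{d-1}|\partial_\rho f|^2+a_j^{-1}s^{d-3}|\nabla_\theta f|^2\Big)\dd\rho\dd\theta\\
  &\leq\frac1{1-\delta}\int_{B_j\cap\Omega_\varepsilon}|\nabla f|^2 .
\end{align*}
The function $g$ is bounded, and it is locally Lipschitz away from the finitely many centers. Hence $g\in H^1(\B^d)$ and $\int_{\B^d}|\nabla g|^2\leq(1-\delta)^{-1}$. Moreover, $g=f$ on $\Sph^{d-1}$. Lemma~\ref{lem:hardy}, followed by the trace inequality on the fixed ball $\B^d$, gives
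\begin{equation}\label{eq:g}
  \int wg^2\leq\int_{\B^d}\frac{g^2}{|x|^2}\leq\frac1{(d-1)(1-\delta)},
  \qquad
  \int_{\Sph^{d-1}}f^2\leq\frac{C(d)}{1-\delta}.
\end{equation}

\emph{The integral over $\Gamma$.} By \eqref{eq:radii}, $\varepsilon\int_\Gamma f^2=\int wb^2$, so it remains to compare $b$ with $g$. On $B_j$, the Cauchy--Schwarz inequality along a ray gives
\[
  |b(s,\theta)-g(s,\theta)|^2
  \leq\frac{r_j^{2-d}}{d-2}\int_{r_j}^{h_j}|\partial_\rho f(\rho,\theta)|^2\rho^{d-1}\dd\rho .
\]
Multiply by $w_j$, integrate over $B_j$, and sum over $j$. Using \eqref{eq:radii} once more, we find
\[
  \int w(b-g)^2\leq\sum_j\frac{\varepsilon r_j}{d-2}\int_{B_j\cap\Omega_\varepsilon}|\nabla f|^2\leq\varepsilon .
\]
The triangle inequality in $L^2(w\dd x)$ and \eqref{eq:g} now yield
\[
  \varepsilon\int_{\partial\Omega_\varepsilon}f^2
  \leq\bigg(\frac1{\sqrt{(d-1)(1-\delta)}}+\sqrt\varepsilon\bigg)^2+\frac{C(d)\,\varepsilon}{1-\delta}
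  =\frac1{d-1}+o(1).\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:steklov}}

Both \eqref{eq:functional} and $\Lambda_k^N(\Omega)|\Omega|^{\frac{2-d}{d}}$ are invariant under dilations. After rescaling to $|\Omega|=k\omega_d$, Theorems~\ref{thm:one} and~\ref{thm:two} bound them by
\[
  kE_d\,(k\omega_d)^{\frac{2-d}{d}}=\frac{d(d-1)}{d-2}\,(k\omega_d)^{2/d}.
\]
Equality in those theorems requires an absolutely continuous measure. If $|\partial\Omega|<\infty$, the measure $\mathcal{H}^{d-1}|_{\partial\Omega}$ is carried by a Lebesgue null set. This proves the strict inequality \eqref{eq:steklov}.

Now let $d\geq7$, and let $U_\varepsilon$ be a union of $k$ translates of $\Omega_\varepsilon$ with disjoint closures. It is a smooth domain with $|U_\varepsilon|\leq k\omega_d$. By Proposition~\ref{prop:holes} and Remark~\ref{rem:copies},
\[
  \sigma_k(U_\varepsilon)\,|\partial U_\varepsilon|\geq kE_d-o(1).
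\]
Since the exponent of the volume is negative,
\[
  \Lambda_k^N(U_\varepsilon)\,|U_\varepsilon|^{\frac{2-d}{d}}
  \geq\sigma_k(U_\varepsilon)\,|\partial U_\varepsilon|\,|U_\varepsilon|^{\frac{2-d}{d}}
  \geq kE_d\,(k\omega_d)^{\frac{2-d}{d}}-o(1).
\]
Letting $\varepsilon\to0$ identifies both suprema. \qed

\end{document}
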